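\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\O}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{The classification of full holonomy groups of Lorentzian manifolds}
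\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a subgroup of the Lorentz group is the holonomy group of a
Lorentzian manifold if and only if it contains a restricted holonomy group as a
normal subgroup of countable index. In the case of special holonomy, every such
group that preserves the time orientation is realised by a globally hyperbolic
manifold with complete spacelike Cauchy hypersurfaces. This includes all groups
allowed by a parallel spinor. If the restricted group is special and fixes no
vector, every such group is also realised by a geodesically complete manifold.
For irreducible screen holonomy we show that geodesic completeness restricts the
full holonomy group exactly when the holonomy algebra annihilates a spinor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we determine the holonomy groups of Lorentzian manifolds that need
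not be simply connected. Manifolds are smooth, Hausdorff, second countable and,
unless stated otherwise, connected. Let $(M,g)$ be Lorentzian of dimension
$n+2\ge3$. The parallel transports along the loops at a point form the
\emph{full holonomy group} $\Hol(M,g)\subset\O(1,n+1)$, defined up to
conjugation. The contractible loops give the \emph{restricted holonomy group}
$\Hol^0(M,g)$, and there is an epimorphism
\begin{equation}\label{fund}
\pi_1(M)\twoheadrightarrow \Hol(M,g)/\Hol^0(M,g).
\end{equation}
We call $H\subset\O(1,n+1)$ a \emph{countable extension} of $H^0$ if $H^0$ is a
normal subgroup of at most countable index in $H$. By \eqref{fund}, the full
holonomy group is a countable extension of the restricted one.

The restricted groups are known. By the theorems of de Rham and Wu \cite{wu} and
by Berger's list \cite{berger}, their classification reduces to that of the
\emph{special} ones, which act indecomposably but not irreducibly. These lie in
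the stabiliser $(\R^*\times\O(n))\ltimes\R^n$ of a null line. They were
classified, in four types, by B\'erard-Bergery and Ikemakhen \cite{bbi},
Leistner \cite{leistner} and Galaev \cite{galaev}. The projection $G^0$ of a
special group $H^0$ to $\O(n)$, its \emph{screen holonomy}, is a possibly empty
product of irreducible Riemannian holonomy groups. We say that the factors
$\SU(m)$, $\Sp(m)$, $\G_2$ and $\Spin(7)$ are of \emph{Ricci-flat type}. All
other factors are holonomy groups of symmetric spaces of non-compact type. We
say that these, which include $\SO(m)$, $\U(m)$ and $\Sp(m)\cdot\Sp(1)$, are of
\emph{symmetric type}.

The full groups were studied by Baum, L\"arz and Leistner \cite{bll}. They
proved that in the special case $\Hol=\Gamma\cdot\Hol^0$ for some subset
$\Gamma\subset\R^*\times\O(n)$, and they constructed many examples as quotients.
Which $\Gamma$ occur was not determined there nor, to our knowledge, since (see
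\cite{survey} for a survey). Our first result settles this, and it does not
assume indecomposability.

\begin{theo}\label{theo1}
A subgroup of $\O(1,n+1)$ is the holonomy group of a Lorentzian manifold if and
only if it is a countable extension of a restricted holonomy group. In
particular, the full holonomy groups of special Lorentzian manifolds are, up to
conjugation, exactly the groups $\Gamma\cdot H^0$, where $H^0$ is special and
$\Gamma$ is an at most countable subgroup of $\R^*\times\O(n)$ that normalises
$H^0$.
\end{theo}

The proof, in Section \ref{sec-glue}, produces incomplete manifolds. Most of the
paper concerns realisations with good global properties. Baum and M\"uller
\cite{bm} realised the connected special groups that fix a spinor by globally
hyperbolic manifolds with complete Cauchy hypersurfaces. Baza\u{\i}kin
\cite{bazaikin} found globally hyperbolic metrics for most connected special
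groups. In \cite{bll} the result of \cite{bm} was extended to those disconnected
groups $G\ltimes\R^n$ for which $G$ is the holonomy group of a \emph{complete}
irreducible Riemannian manifold with a parallel spinor. We show in Section
\ref{sec-gh} that none of these hypotheses is needed.

\begin{theo}\label{theo2}
A countable extension of a special group is the holonomy group of a globally
hyperbolic manifold if and only if it preserves the time orientation. In this
case the manifold can be chosen to be foliated by complete spacelike Cauchy
hypersurfaces.
\end{theo}

For manifolds with a parallel spinor, \cite[Theorem 2]{bll} lists the possible
groups when $G^0$ is irreducible, using results of McInnes \cite{mcinnes} and
Wang \cite{wang}. Complete Cauchy hypersurfaces were obtained there for the
connected groups and for $(\SU(m)\rtimes\Z_2)\ltimes\R^{2m}$. Theorem
\ref{theo2} gives them for the whole list, and also for reducible $G^0$
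(Corollary \ref{cor-spin}).

One would like to replace global hyperbolicity by geodesic completeness. Whether
this is possible turns out to depend on $H^0$.

\begin{theo}\label{theo3}
Let $H^0$ be a special group with screen holonomy $G^0$.
\begin{enumerate}
\item[1)] Every countable extension of $H^0$ is the holonomy group of a
geodesically complete manifold in each of the following cases:
\begin{enumerate}
\item[(a)] $H^0$ fixes no non-zero vector, that is, it is of type 1 or 3;
\item[(b)] $H^0=G^0\ltimes\R^n$, where $G^0\neq\{\1\}$ has only factors of
symmetric type.
\end{enumerate}
\item[2)] If $H^0=G^0\ltimes\R^n$ and $G^0$ has no factor of symmetric type,
then $(\QQ^+\times G^0)\ltimes\R^n$ is not the holonomy group of a geodesically
complete manifold.
\end{enumerate}
\end{theo}

The groups $H^0$ in part 2) are exactly the special groups whose Lie algebra
annihilates a non-zero spinor \cite{leistner}. Since $G^0$ is non-trivial and
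reducible in type 4, we obtain the following dichotomy.

\begin{cor}\label{cor-dich}
Let $H^0$ be special with irreducible or trivial screen holonomy, as is always
the case in dimensions $3$ and $4$. Then all countable extensions of $H^0$ are
holonomy groups of geodesically complete manifolds if and only if the Lie
algebra of $H^0$ annihilates no non-zero spinor.
\end{cor}

The two parts of Theorem \ref{theo3} are proved in Sections \ref{sec-compl} and
\ref{sec-spin}. We do not decide the completeness question for type 4, nor for
$G^0\ltimes\R^n$ when $G^0$ has factors of both kinds. In the situation of part
2) we do not determine which individual extensions occur.

Theorem \ref{theo2} and part 1a) of Theorem \ref{theo3} use different manifolds
but the same idea. The foliation orthogonal to the parallel null line is allowed
to branch, that is, to have a non-Hausdorff leaf space, like the plane
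foliations of Haefliger and Reeb \cite{hr}. The disconnected part of the
holonomy then comes from loops in the leaf space, while the leaves stay simple.

\section{Algebraic preliminaries}\label{sec-alg}

Let $(\ell,e_1,\dots,e_n,\ell^*)$ be a basis of $\R^{1,n+1}$ in which the $e_i$
are orthonormal and $\ell,\ell^*$ are null vectors orthogonal to them, with
$\la\ell,\ell^*\ra=1$. The Lie algebra of the stabiliser of $\R\ell$ consists of
the matrices
\[
(a,X,w):=\begin{pmatrix}a&w^t&0\\0&X&-w\\0&0&-a\end{pmatrix},
\qquad a\in\R,\ X\in\so(n),\ w\in\R^n.
\]
By \cite{bbi,leistner,galaev}, the Lie algebras $\h$ of the special groups are,
up to conjugation, the following. Here $X$ runs through a Riemannian holonomy
algebra $\g\subset\so(n)$, and $w$ runs through a subspace $E\subset\R^n$ which
equals $\R^n$ in the first three types.
\begin{description}
\item[Type 1] $\h=\{(a,X,w)\}$ with $a\in\R$.
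\item[Type 2] $\h=\{(0,X,w)\}$.
\item[Type 3] $\h=\{(\varphi(X),X,w)\}$ with an epimorphism $\varphi:\g\to\R$.
\item[Type 4] $\h=\{(0,X,w+\psi(X))\}$, where $\g\subset\so(E)$ and
$\psi:\g\to E^\perp\ne0$ is an epimorphism onto the abelian algebra $E^\perp$.
\end{description}
In all cases $E=\h\cap\R^n$. We write $x=(y,z)\in E\oplus E^\perp$, so that $z$
is present only in type 4.

\begin{prop}[{\cite[Lemma 1 and Proposition 1]{bll}}]\label{prop-bll}
A countable extension of a special group $H^0$ has the form
$H=\bigcup_{j\ge1}h_jH^0$ with
$h_j=\mathrm{diag}(a_j,A_j,a_j^{-1})\in\R^*\times\O(n)$.
\end{prop}

We allow repetitions among the $h_j$. Since $h_j$ normalises $\h$, the matrix
$A_j$ normalises $G^0$ and preserves $E$.

A general restricted holonomy group is a product
\begin{equation}\label{derham}
H^0=K_0\times K_1\times\dots\times K_r\quad\text{acting on}\quad
\R^{1,n+1}=U_0\oplus U_1\oplus\dots\oplus U_r
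\end{equation}
(see \cite{galaev,survey}). The sum is orthogonal. For $i\ge1$ the space $U_i$
is positive definite and $K_i$ is a non-trivial irreducible Riemannian holonomy
group. The group $K_0$ is either trivial, or it acts on a Lorentzian subspace of
$U_0$ as $\SO^0(1,m)$ or as a special group, and trivially on the complement.

\begin{lem}\label{lem-perm}
The normaliser of $H^0$ permutes $U_1,\dots,U_r$ and preserves $U_0$.
\end{lem}

\begin{proof}
Let $h$ normalise $H^0$ and let $i\ge1$. Then $hU_i$ is a positive definite,
irreducible, non-trivial module. The Lie algebra of some $K_j$ acts
non-trivially on it, so $hU_i$ meets $U_j$ non-trivially and hence lies in
$U_j$. For $j=0$ it would lie, for the same reason, in the indecomposable
Lorentzian subspace, which is impossible. Hence $hU_i=U_j$ with $j\ge1$.
\end{proof}

\section{Metrics with prescribed restricted holonomy}\label{sec-metrics}

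Let $W(u,x)\in\R^n$ and $k(u,x),V(u,x)\in\R$ be smooth. In the coordinates
$(v,u,x)$ of $\R^{n+2}$ consider the Lorentzian metric
\begin{equation}\label{metric}
g=2du\,\big(dv+(kv-V)\,du\big)+|dx-W du|^2 .
\end{equation}
The Minkowski metric $g_0$ corresponds to $(W,k,V)=0$. We use $\nabla$ and $D$
for the gradient and the differential in $x$, and a prime for $d/du$. Write
$DW=S+B$ with $S$ symmetric and $B$ skew, and put $f=kv-V$. The \emph{standard
frame} is
\[
\ell=\del_v,\qquad e_i=\del_i,\qquad \ell^*=\del_u+W-f\del_v .
\]
Its non-zero brackets are $[\ell,\ell^*]=-k\ell$ and
$[e_i,\ell^*]=(S+B)e_i-(\del_if)\ell$. Hence the metric connection with
connection form
\begin{equation}\label{omega}
\omega=(k,-B,\nabla f)\,du-\big(0,0,S(dx-Wdu)\big)
\end{equation}
is torsion free, and so it is the Levi-Civita connection.

We call $(W,k,V)$ \emph{adapted} to a special algebra $\h$ if $B$ takes values
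in $\g$ and, in addition,
\begin{itemize}
\item in type 2, $k=0$;
\item in type 3, $k=-\varphi(B)$;
\item in type 4, $k=0$, $W$ takes values in $E$, and $W$ and
$V-\la\psi(B),z\ra$ do not depend on $z$.
\end{itemize}
Then $\omega$ takes values in $\h$. In types 1 to 3, adapted data stay adapted
if we change $V$ or add a gradient to $W$.

Let $R$ be an algebraic curvature tensor with values in $\g$ and let $w\in\R^n$.
The Bianchi identity shows that
\begin{equation}\label{quadratic}
W(x)=\tfrac23R(x,w)x\qquad\text{has}\qquad B(x)=R(x,w).
\end{equation}
These vector fields are due to Galaev \cite{galaev}. The next proposition is his
construction with cut-off functions in place of powers of $u$.

\begin{prop}\label{prop-wave}
Let $\h$ be special and let $I$ be an open interval. There are adapted data,
polynomial in $x$ and zero for $u$ outside a compact subset of $I$, such that
along the axis $\{v=0,x=0\}$ the form $\omega$ vanishes and the values of the
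curvature form span $\h$. In particular, $g$ has holonomy group $H^0$.
\end{prop}

\begin{proof}
As $\g$ is a holonomy algebra, it is spanned by the images of finitely many maps
$R_\alpha(\cdot,w_\alpha)$. Let $W_\alpha$ be the corresponding fields
\eqref{quadratic}. Take non-zero functions $\chi_\alpha,\chi,\tilde\chi$ of $u$
with disjoint compact supports in $I$, and put
\[
W=\sum\chi_\alpha W_\alpha,\qquad V=\chi|y|^2+\la\psi(B),z\ra .
\]
Let $k=\tilde\chi\, x_1$ in type 1, $k=-\varphi(B)$ in type 3, and $k=0$
otherwise. These data are adapted. By \eqref{omega}, $\omega$ vanishes along the
axis, and there the curvature form takes the value
$(\del_ik,-\del_iB,-\del_i\nabla V)$ on $(\del_i,\del_u)$. These elements span
$\h$. The last claim follows from the Ambrose--Singer theorem.
\end{proof}

\section{Holonomy groups and gluing}\label{sec-glue}

A \emph{parallel $H$-structure} is a set $Q$ of frames which is invariant under
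parallel transport and meets each fibre of the frame bundle in one $H$-orbit. If
one exists, the holonomy group is contained in $H$. A holonomy bundle is an
example, and so is the $H^0$-orbit of the standard frame for adapted data.

Given a parallel $H^0$-structure $Q$ and an element $h$ that normalises $H^0$,
we say that an isometry $\sigma$ between connected open sets has \emph{class}
$h$ if $d\sigma$ maps $Q$ into $Qh$. By parallel transport it suffices to check
this on one frame.

\begin{lem}\label{lem-glue}
Let $X$ be a possibly disconnected Lorentzian manifold with a parallel
$H^0$-structure $Q$, and let one component have holonomy group $H^0$. Let
$\pi:X\to M$ be a surjective local isometry whose fibres are the classes of the
equivalence relation generated by isometries $\sigma_j$ of class $h_j$. Suppose
that all components of $X$ are linked by the $\sigma_j$ of class $\1$. Then
$\Hol(M)$ is the group $H$ generated by $H^0$ and the $h_j$.
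\end{lem}

\begin{proof}
Since $\pi\circ\sigma_j=\pi$, the set $d\pi(QH)$ is a parallel $H$-structure on
$M$. Thus $H^0\subset\Hol(M)\subset H$. The holonomy bundle through $d\pi(Q)$
over the distinguished component is $H^0$-invariant, so by the linking
hypothesis it contains all of $d\pi(Q)$. If $d\sigma_j(q)=\tilde qh_j$ with
$q,\tilde q\in Q$, then $d\pi(q)=d\pi(\tilde q)h_j$. Hence $h_j\in\Hol(M)$.
\end{proof}

Suppose that the domains and images of the $\sigma_j$ form a locally finite
family of disjoint open sets. Then the quotient of $X$ is Hausdorff, and hence a
Lorentzian manifold, as soon as the graph of each $\sigma_j$ is closed in
$X\times X$. We shall use this criterion repeatedly.

\begin{lem}\label{lem-model}
Let $K$ be a product of groups of symmetric type without fixed vectors, or a
single irreducible group of Ricci-flat type. There is a Riemannian manifold with
holonomy group $K$ that has an isometry of class $A$ for every $A$ in the
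orthogonal normaliser of $K$. In the first case one can take a symmetric space
of non-compact type.
\end{lem}

\begin{proof}
In the first case take the symmetric space with holonomy $K$ and
$\mathrm{Ric}=-g$, and let $R$ be its curvature tensor at a point. Then
$A\cdot R-R$ is a $K$-invariant algebraic curvature tensor with values in the
Lie algebra of $K$ and with zero Ricci tensor. By Cartan's construction it is
the curvature of a Ricci-flat Riemannian symmetric space, so it vanishes. Thus
$A$ preserves $R$ and extends to an isometry.

For $K=\SU(m)$ with $m\ge3$, $\Sp(m)$, $\G_2$ and $\Spin(7)$ the normalisers are
$\U(m)\rtimes\Z_2$, $\Sp(m)\cdot\Sp(1)$, $\G_2\times\{\pm\1\}$ and $\Spin(7)$.
In the first two cases the class of an isometry is determined by its action on
the parallel forms, and in the third by its action on the orientation.

For $\SU(m)$ take Calabi's metric on $\C^m\setminus\{0\}$ \cite{calabi}. Its
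K\"ahler potential depends only on the radius and the standard holomorphic
volume form is parallel, so $\U(m)$ and complex conjugation realise all classes.
For $\Sp(m)$ with $m\ge2$ take, as in \cite{ms}, the cone over the 3-Sasakian
manifold $\SU(m+1)/\mathrm{S}(\U(m-1)\times\U(1))$. For $\Sp(1)$ take the
Taub--NUT metric \cite{ah}. Both carry an isometric $\Sp(1)$-action that induces
$\SO(3)$ on the parallel $2$-forms. For $\G_2$ take Bryant's cone over the
normal homogeneous space $\SU(3)/T^2$ \cite{bryant}, on which complex
conjugation is an orientation reversing isometry. For $\Spin(7)$ any example
\cite{bryant} will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1}]
Necessity follows from \eqref{fund}, and the second statement follows from the
first and Proposition \ref{prop-bll}. Let $H=\bigcup_{j\ge1}h_jH^0$ with $H^0$
as in \eqref{derham}.

There is a metric on $U_0$ with holonomy group $K_0$ which is flat on some open
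set. For special $K_0$ it is given by Proposition \ref{prop-wave}. For
$\SO^0(1,m)$ take a compactly supported conformal change of the Minkowski metric
with non-zero constant curvature near a point. In both cases we add a flat
factor if necessary. In the flat set there are local isometries of every class.
Let $X$ be the product of this manifold with the manifolds of Lemma
\ref{lem-model} for $K_1,\dots,K_r$, using equal manifolds for equivalent
factors. Then $\Hol(X)=H^0$, and by Lemma \ref{lem-perm} there is a local
isometry $\sigma_j$ of $X$ of class $h_j$ for each $j$.

Take copies $X_0,X_1,\dots$ of $X$. We attach $X_{j-1}$ to $X_j$ twice, by the
identity on one small coordinate ball and by $\sigma_j$ on another. Choosing
first the centres and then the radii, we arrange that the at most four closed
balls in each copy are disjoint. The holonomy algebra of $X_0$ is spanned by
curvature endomorphisms transported along finitely many curves, and we let the
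balls in $X_0$ avoid these curves.

For each attaching map $\sigma:D\to\sigma(D)$, delete the closed upper
hemisphere of $\del D$ and the image of the closed lower hemisphere. The copies
remain connected, the holonomy of $X_0$ is unchanged, and the graph of $\sigma$
on the open ball becomes closed. So the quotient is a manifold, and its holonomy
group is $H$ by Lemma \ref{lem-glue}.
\end{proof}

\section{Globally hyperbolic manifolds with disconnected holonomy}\label{sec-gh}

\begin{lem}\label{lem-lens}
An embedded complete spacelike hypersurface $(\Sigma,m)$ in a time-oriented
Lorentzian manifold has a globally hyperbolic neighbourhood that is foliated by
complete spacelike Cauchy hypersurfaces.
\end{lem}

\begin{proof}
Near $\Sigma$ the metric is $-dt^2+m_t$ with $m_t\ge m/2$. Using a partition of
unity with small coefficients, choose a smooth $\eps:\Sigma\to(0,1]$ with
$|d\eps|_m\le1/2$ such that this holds on $\{|t|\le\eps\}$. On $\{|t|<\eps\}$
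the level sets of $s=t/\eps$ carry metrics $\ge m/4$, so they are spacelike and
complete, and $s$ is strictly monotone along causal curves. The projection of a
causal curve to $\Sigma$ has length at most $2\sqrt2$. By completeness, an
inextendible causal curve in $\{|t|<\eps\}$ therefore has its end points on
$s=\pm1$. So it meets each level set exactly once.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
Globally hyperbolic manifolds are time-orientable. Conversely, let $H$ be as in
Proposition \ref{prop-bll} with all $a_j>0$.

\emph{Step 1: the manifold.}
Let $X=\{u>-1\}\subset\R^{n+2}$. Choose a locally finite family of disjoint
bounded open intervals $I_j,\tilde I_j\subset(1,\infty)$ with
$\tilde I_j=a_j^{-1}I_j+b_j$. Choose smooth curves $c_j:I_j\to E$ with
$|c_j|\to\infty$ at both ends of $I_j$, and put
\[
\sigma_j(v,u,x)=\big(a_jv,\ a_j^{-1}u+b_j,\ A_jx+c_j(u)\big),\qquad u\in I_j .
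\]
The graphs of these maps are closed, so they define a quotient manifold $M$ of
$X$. They also act on the coordinates $(u,y)$ alone and define a quotient
manifold $\pi:(-1,\infty)\times E\to\Sigma_E$.

Let $(W_0,k_0,V_0)$ be given by Proposition \ref{prop-wave} with $I=(-1,0)$. We
use the adapted data
\[
(W,k,V)=(W_0+\nabla\phi,\ k_0,\ V_0-\lambda)
\]
with functions $\phi,\lambda$ of $(u,y)$. By \eqref{metric}, $\sigma_j$ is an
isometry if
\[
\phi\circ\sigma_j=a_j\big(\phi+\la c_j',A_jy\ra\big),\qquad
\lambda\circ\sigma_j=a_j^2\lambda ,
\]
and then it has class $h_j$. These equations say that $\phi$ is a section of an
affine line bundle over $\Sigma_E$ and that $\lambda$ is a section of an
oriented line bundle. By a partition of unity there is such a $\phi$ with
$\phi=0$ for $u\le0$. We fix it and choose $\lambda$ in the next two steps.

\emph{Step 2: a complete metric on $\Sigma_E$.}
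Each positive section $\lambda_0$ defines a Riemannian metric
$m_0=2\lambda_0du^2+|dy-Wdu|^2$ on $\Sigma_E$. The function
$\rho=\sqrt{1+|y|^2}+u+(u+1)^{-1}$ is proper on $(-1,\infty)\times E$. The
compact sets $C_r=\pi(\{\rho\le r\})$, $r\in\mathbb{N}$, exhaust $\Sigma_E$, and
the shells $\Delta_r=C_{r+1}\setminus\mathrm{int}\,C_r$ form a locally finite
family. So we can choose $\lambda_0$ such that, for all $r$,
\[
2\lambda_0\ge(\del_u\rho+\la W,\nabla\rho\ra)^2\quad\text{on }
\{\rho\le r+1\}\cap\pi^{-1}(\Delta_r).
\]
As $|\nabla\rho|\le1$, we have $|d\rho|^2_{m_0}\le2$ on this set. Take a curve
in $\Delta_r$ from $C_r$ to $\del C_{r+1}$ and lift it, starting in
$\{\rho\le r\}$. The lift exists until it reaches $\rho=r+1$, and it does reach
this level because $\pi(\{\rho<r+1\})\subset\mathrm{int}\,C_{r+1}$. So the curve
has length at least $1/\sqrt2$. Hence $m_0$ is complete.

\emph{Step 3: the hypersurface.}
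Let $\beta(u)=-e^{1/u}$ for $u<0$ and $\beta(u)=0$ for $u\ge0$. Then
$\beta'>2\beta^2$ on $(-1,0)$. The equation $v=\beta(u)|z|^2$ defines a
hypersurface $\Sigma$ which is a deformation retract of $M$. On it $kv=0$, and
the induced metric is
\[
m=|dz+2\beta z\,du|^2+|dy-Wdu|^2
+2\big(\lambda-V_0+(\beta'-2\beta^2)|z|^2\big)du^2 .
\]
The function $V_0$ is affine in $z$ and vanishes for $u$ outside a compact
interval $J\subset(-1,0)$, which we take to contain the $u$-supports of $W_0$
and $k_0$ as well. So $\mu=\sup_z\big(V_0-(\beta'-2\beta^2)|z|^2\big)$ is
locally bounded, and it is zero for $u\ge0$. Choose $\lambda\ge\lambda_0+\mu$
constant near the segment $\{u\in J,\ y=0\}$. Then
$m\ge m_0+|dz+2\beta z\,du|^2$. A curve of finite length in $\Sigma$ projects to
a curve of finite length in $\Sigma_E$, which converges. Near the limit $u$ has
finite variation, so $z$ stays bounded by Gronwall's inequality. Thus $m$ is
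complete.

\emph{Step 4: the holonomy.}
Near the segment $\{u\in J\}$ of the axis, $\omega$ is the connection form of
Proposition \ref{prop-wave}. Hence $\Hol(M)=H$ by Lemma \ref{lem-glue}. Let
$M_1$ be the neighbourhood of $\Sigma$ given by Lemma \ref{lem-lens}. It
contains the segment, so $H^0\subset\Hol(M_1)\subset H$. Since
$\pi_1(M_1)\to\pi_1(M)$ is onto, \eqref{fund} gives $\Hol(M_1)=H$.
\end{proof}

\section{Geodesically complete manifolds with disconnected holonomy}
\label{sec-compl}

\subsection{Geodesics}
For the metric \eqref{metric}, a geodesic that is tangent to a hypersurface
$u=\mathrm{const}$ stays in it. By \eqref{omega} it satisfies $\ddot x=0$ and
$\ddot v=\la S\dot x,\dot x\ra$, so it is complete. We call the other geodesics
\emph{transverse} and parametrise them by $u$. Let $s$ be an affine parameter
with $\tau=s'>0$. Put $\nu=g(\dot\gamma,\dot\gamma)$, which is constant, and
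$q=x'-W$. By \eqref{omega} the \emph{state} $(x,q,v,\tau,\nu)$ obeys
\begin{equation}\label{geo}
\begin{aligned}
x'&=W+q, & q'&=-(DW)^tq-kq+v\nabla k-\nabla V,\\
\tau'&=-k\tau, & v'&=\tfrac12(\nu\tau^2-|q|^2)-kv+V .
\end{aligned}
\end{equation}
For $W=0$ and $k=0$ this is the familiar reduction to the motion in a potential
\cite{cfs}.

\begin{lem}\label{lem-confine}
Let $(W,k,V)$ vanish for $u$ outside a compact interval
$J\subset(\alpha,\beta)$, and let these data and their $u$-derivatives grow at
most polynomially in $x$. For each $r>0$ there is a function $V_1$, zero for
$|x|\le r$ and for $u$ outside a compact subset of $(\alpha,\beta)$, such that
for $(W,k,V+V_1)$ all solutions of \eqref{geo} exist on $\R$. The corresponding
metric is geodesically complete.
\end{lem}

\begin{proof}
Let $U(x)\ge0$ vanish for $|x|\le r$ and equal $\exp\exp|x|$ for large $|x|$.
Let $\chi(u)$ have compact support in $(\alpha,\beta)$, equal $1$ on $J$, and be
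monotone on either side of $J$. Put $V_1=\chi U$. We show that a solution stays
in a compact set as $u$ increases to a finite $u_*$. Decreasing $u$ is treated
in the same way.

If $u_*\notin(\min J,\max J]$, then just below $u_*$ we have
$x''=-\chi\nabla U$ and $\chi'\le C\chi$. Hence $\frac12|q|^2+\chi U$ is
bounded, and the claim follows. Otherwise consider
\[
\mathcal E=\tfrac12|q|^2+\la W,q\ra-kv+V+U-\tfrac12\nu\tau^2,\qquad
Z=\sqrt{9+\mathcal E^2+v^2+\tau^4}.
\]
On $J$ the equations \eqref{geo} give
$\mathcal E'=-k\mathcal E+\la\del_uW,q\ra-v\del_uk+\del_uV$. Let $\Pi$ stand for
bounds of the form $C(1+|x|)^N$. The definition of $\mathcal E$ gives
$\frac14|q|^2+U\le\Pi Z$, and therefore $|Z'|\le\Pi Z$. The inequality
$U\le\Pi Z$ also implies that every $\Pi$ is at most a constant multiple of
$\log Z$. So $|Z'|\le CZ\log Z$, and $Z$ is bounded. It follows that $x$, $q$,
$v$ and $\log\tau$ are bounded.

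Finally, $\tau$ is constant for large $|u|$, so $s$ takes all real values.
\end{proof}

\subsection{Complete junctions}
In this subsection and the next, $H^0$ is of type 1 or 3. A \emph{flat end} of a
manifold with a parallel $H^0$-structure is a half-space $\{u<u_0\}$
(\emph{incoming}) or $\{u>u_0\}$ (\emph{outgoing}) on which the metric is $g_0$
and the structure contains the standard frame.

\begin{prop}\label{prop-junction}
There are two copies $Y_\pm$ of $\R^{n+2}$, with adapted data vanishing for
$u\le-1$ and for $u\ge0$, and an isometry of class $\1$ between their
half-spaces $\{u<0\}$ which preserves $u$, such that the glued space is a
geodesically complete manifold.
\end{prop}

We call this manifold a \emph{junction}. It has one incoming and two outgoing
flat ends. The geodesics that reach the two outgoing ends form disjoint open
sets, so some transverse geodesics must reach neither. We have to give these
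infinite affine length. This is where $k\neq0$ is used.

\begin{lem}\label{lem-brake}
There is a unit vector $e\in\R^n$ with the following property. For all
$\alpha<\beta$ and $\Lambda>0$ there are adapted data $(\hat W,\hat k,0)$,
satisfying the hypotheses of Lemma \ref{lem-confine}, such that:
\begin{enumerate}
\item[(i)] the solutions of $x'=\hat W$ with $|x(\alpha)|\le2$ stay in the ball
$|x|\le2$ and satisfy $x(\beta)=x(\alpha)$;
\item[(ii)] along the solution with $x(\alpha)=0$ we have
$\int_\alpha^\beta\exp\big(-\int_\alpha^u\hat k\big)\,du>\Lambda$;
\item[(iii)] $\hat W$ and $\hat k$ vanish at $x=\pm e$, and the solutions of
$\Theta_\pm'=D\hat W(u,\pm e)\Theta_\pm$ with $\Theta_\pm(\alpha)=\1$ lie in
$H^0\cap\SO(n)$ and satisfy $\Theta_\pm(\beta)=\1$.
\end{enumerate}
\end{lem}

\begin{proof}
In type 1 take any $e$ and put $W_1=0$, $k_1=1-|x|^2$ and $x_0=0$.

In type 3 take a field $W_1$ as in \eqref{quadratic} for which the linear
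function $k_1=-\varphi(R(\cdot,w))$ is not zero. Since $n\ge2$, there is a unit
vector $e$ with $k_1(e)=0$. Choose $x_0$ with $|x_0|=1/2$ and $k_1(x_0)\neq0$.
By adding to $W_1$ the gradient of a compactly supported function, we achieve
that $W_1$ vanishes at $x_0$ and $\pm e$, that $DW_1$ is skew at $\pm e$, and
that $W_1$ is tangent to the sphere $|x|=2$. Then
$DW_1(\pm e)=R(\pm e,w)\in\ker\varphi$.

In both types let $W_2$ be the gradient of a function with compact support in
$|x|<1$ which equals $\la x_0,x\ra$ for $|x|\le3/4$. Its time-one flow takes $0$
to $x_0$. Let $\chi_1,\chi_2$ have compact support in $(\alpha,\beta)$, with
$\chi_2=1$ on an interval that contains the support of $\chi_1$. Put
\[
\hat W=\chi_1'W_1+\chi_2'W_2,\qquad\hat k=\chi_1'k_1 .
\]
On the ball, the flow of $\hat W$ up to time $u$ is the flow of $W_2$ for time
$\chi_2(u)$ followed by that of $W_1$ for time $\chi_1(u)$. This gives (i). We
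have $\Theta_\pm=\exp(\chi_1DW_1(\pm e))$, which gives (iii). The integral in
(ii) equals $\int_\alpha^\beta\exp(-\chi_1(u)k_1(x_0))\,du$, and this exceeds
$\Lambda$ for a suitable $\chi_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-junction}]
We construct adapted data $(W,k,V)$ on $\{u<0\}$, a non-decreasing function
$c(u)$ and curves $\Theta_\pm(u)$ in $H^0\cap\SO(n)$. For $u\le-1$ the data and
$c$ vanish and $\Theta_\pm=\1$. The coordinates $(v,u,x_\pm)$ of $Y_\pm$ are
given by
\begin{equation}\label{charts}
x=\Theta_\pm(u)\,x_\pm\pm c(u)e .
\end{equation}
In these coordinates the metric again has the form \eqref{metric}, with the same
$k$ and $V$ and with
$W_\pm=\Theta_\pm^{-1}(W\mp c'e-\Theta_\pm'x_\pm)$. These data are adapted, and
the standard frames differ by $\Theta_\pm\in H^0$.

Put $u_j=-2^{-j}$ for $j\ge0$. Identify transverse geodesics with their states
at $u=-1$, and exhaust the set of states by increasing compact sets
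$\mathcal K_j$. We say that a geodesic is \emph{captured by $Y_\pm$ at $u_j$} if
\[
\pm\la x(u_j),e\ra\ge2+|q(u_j)| .
\]
Suppose that everything is defined for $u\le u_j$ and that all solutions of
\eqref{geo} exist there. Suppose also that near $u_j$ the data vanish,
$\Theta_\pm=\1$, and $c$ equals a constant $c_j\ge j$. We extend the
construction to $[u_j,u_{j+1}]$ in two stages, which meet at the midpoint $m_j$.
Both depend on a large number $L\ge c_j+1$, which will be $c_{j+1}$.

\emph{First stage.}
On $[u_j,m_j]$ let $c$ increase from $c_j$ to $L$ and be constant near the end
points. Let $\varsigma:\R\to[-1,1]$ be smooth and non-decreasing with
$\varsigma(t)=\pm1$ for $\pm t\ge1$. Put
\[
W=c'(u)\,\varsigma(\la x,e\ra)\,e,\qquad k=V=0,\qquad\Theta_\pm=\1 .
\]
The field $W$ is a gradient. Since $q'=-c'\varsigma'\la q,e\ra e$, all solutions
exist on this interval, $|q|$ does not increase, and $\tau$ is constant. Hence,
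for the geodesics in $\mathcal K_j$, the values of $(q,v,\tau,\nu)$ at $m_j$ lie
in a compact set $\mathcal C$ \emph{independent of $L$}. Moreover, $x(m_j)/L$ is
at distance $O(1/L)$ from the segment $[-e,e]$. During this stage the data in
the chart $Y_\pm$ vanish on the half-space $\pm\la x_\pm,e\ra\ge1-c_j$, and a
geodesic captured by $Y_\pm$ at $u_j$ stays in this half-space.

\emph{Second stage.}
Apply Lemma \ref{lem-brake} to $[m_j,u_{j+1}]$ with
$\Lambda=2/\min_{\mathcal C}\tau$. On this interval let $c=L$, take $\Theta_\pm$
from (iii), and put
\[
W=L\,\hat W(u,x/L),\qquad k=\hat k(u,x/L).
\]
These data are adapted. Let $V$ be given by Lemma \ref{lem-confine} with $r=3L$,
so that all solutions exist. By (iii), the data in the charts $Y_\pm$ tend to
zero as $L\to\infty$, with all derivatives and uniformly on compact sets.

With $\xi=x/L$, and as long as $|\xi|\le3$, the system \eqref{geo} reads
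\[
\begin{aligned}
\xi'&=\hat W+L^{-1}q, & q'&=-(D\hat W)^tq-\hat kq+L^{-1}v\nabla\hat k,\\
\tau'&=-\hat k\tau, & v'&=\tfrac12(\nu\tau^2-|q|^2)-\hat kv ,
\end{aligned}
\]
where $\hat W$ and $\hat k$ are evaluated at $(u,\xi)$. It depends smoothly on
the parameter $L^{-1}$. For $L^{-1}=0$ the first equation decouples and the
others can be solved successively as linear equations. By (i), the solutions of
this limit system with initial values in $[-e,e]\times\mathcal C$ exist up to
$u_{j+1}$, stay in $|\xi|\le2$, and satisfy $\xi(u_{j+1})=\xi(m_j)$. By (ii)
there is an $\eta>0$ such that those with $|\xi(m_j)|\le2\eta$ have
$\int\tau\,du>2$.

We now use continuous dependence on initial values and parameters. For all large
$L$, each geodesic in $\mathcal K_j$ has $\int_{m_j}^{u_{j+1}}\tau\,du\ge1$ or
$|\la x(u_{j+1}),e\ra|\ge\eta L$, and $q(u_{j+1})$ is bounded independently of
$L$. We can therefore fix $L$ so large that the following hold.
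\begin{enumerate}
\item[(a)] Each geodesic in $\mathcal K_j$ has affine length at least $1$ over
$[u_j,u_{j+1}]$ or is captured at $u_{j+1}$.
\item[(b)] Let a geodesic in $\mathcal K_j$ be captured by $Y_\pm$ at $u_j$.
Then on $[u_j,u_{j+1}]$ its variables $(x_\pm,\Theta_\pm^{-1}q,v,\log\tau)$
differ by at most $2^{-j}$ from those of the $g_0$-geodesic of $Y_\pm$ with the
same state at $u_j$. It is again captured by $Y_\pm$ at $u_{j+1}$.
\item[(c)] The data in the charts $Y_\pm$ have $C^j$-norm at most $2^{-j}$ on
$[u_j,u_{j+1}]\times\{|x_\pm|\le j-1\}$.
\end{enumerate}
For (b), note that the states of these geodesics at $m_j$ in the chart $Y_\pm$
form a compact set independent of $L$, and that
$\pm\la x(u_{j+1}),e\ra=L+O(1)$. This completes the induction.

By (c), the data in $Y_\pm$ extend smoothly by zero to $u\ge0$. Since
$c(u)\to\infty$ as $u\to0$, the transition map determined by \eqref{charts} has
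a closed graph. So the glued space is a manifold.

In the direction of decreasing $u$, every transverse geodesic reaches the
incoming flat end and is complete. In the other direction, note that it lies in
$\mathcal K_j$ for all $j\ge j_0$. If it is captured at no $u_j$ with
$j\ge j_0$, it has infinite affine length by (a). Otherwise, by (b), its state
in $Y_+$ or in $Y_-$ stays in a compact set as $u\to0$. It then crosses $u=0$
into a flat end.
\end{proof}

\subsection{Types 1 and 3}
Let $h=\mathrm{diag}(a,A,a^{-1})$ normalise $H^0$. Take two flat ends, one
incoming and one outgoing if $a>0$, and both outgoing if $a<0$. For suitable $b$
the map
\[
(v,u,x)\mapsto(av,\ a^{-1}u+b,\ Ax)
\]
sends an open slab $\{\alpha<u<\beta\}$ of the first end onto a slab of the
second. It sends the outer side of each slab to the inner side of the other.
Discard the closed half-spaces beyond the two slabs and identify the slabs. The
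gluing map is an isometry of class $h$ with closed graph. We call this
\emph{joining the ends by $h$}.

\begin{proof}[Proof of Theorem \ref{theo3}, part 1a)]
By Proposition \ref{prop-wave} and Lemma \ref{lem-confine} there is a complete
metric on $\R^{n+2}$ with holonomy $H^0$ and with one incoming and one outgoing
flat end. Join to it three junctions in succession by $\1$, each with its
incoming end attached to an outgoing end. This gives a manifold $X^+$ with one
incoming and four outgoing ends. It is complete, since a transverse geodesic
visits each of the four pieces at most once. Reversing the signs of all
coordinates gives a manifold $X^-$ with a parallel $H^0$-structure, four
incoming ends and one outgoing end.

Let $H$ be as in Proposition \ref{prop-bll}, and take copies $X^\pm_j$ for
$j\ge1$. Join $X_j^+$ by $\1$ to $X_j^-$ and to $X^-_{j+1}$. If $a_j>0$, join
$X_j^+$ once more to $X^-_j$, by $h_j$. If $a_j<0$, join the two remaining
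outgoing ends of $X_j^+$ to each other by $h_j$. Throughout we use only outgoing
ends of the $X_j^+$ and incoming ends of the $X^-_j$. By Lemma \ref{lem-glue}
the resulting manifold has holonomy group $H$.

A transverse geodesic that enters a copy of $X^\pm$ through one of these joints
moves towards its single end, which is unused, and never leaves this copy. So it
crosses at most one joint and is complete. The other geodesics are complete as
well.
\end{proof}

\subsection{Screen holonomy of symmetric type}
Here we use quotients, as in \cite{bll}. The following lemma is an instance of
the ping-pong argument of Tits \cite{tits}.

\begin{lem}\label{lem-free}
Let $N$ be a symmetric space of non-compact type and let
$\alpha_1,\alpha_2,\ldots\in\Isom(N)$. There are
$\gamma_j\in\Isom^0(N)\alpha_j$ that freely generate a discrete group.
\end{lem}

\begin{proof}
We use standard facts on the compact manifold of Weyl chambers at infinity of
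$N$. Opposition is an open relation, and the chambers opposite to $b$ form a
dense set not containing $b$. If $b^+$ and $b^-$ are opposite, there is a
transvection $t$ such that $t^{\pm m}\to b^\pm$ as $m\to\infty$, uniformly on
compact sets of chambers opposite to $b^\mp$.

Let $\theta_0=\mathrm{id}$, and let $\theta_1,\dots,\theta_r$ represent the
finitely many components of $\Isom(N)$. Choose a chamber $b_*$ and opposite
pairs $b_i^\pm$, $0\le i\le r$, such that the chambers $b_*$, $b_i^+$,
$\theta_i^{-1}b_i^-$ are pairwise opposite. Let $O_*$, $O_i^+$, $O_i^-$ be
pairwise opposite compact neighbourhoods of them, and let $t_i$ be the
transvections for the pairs $b_i^\pm$. For large $m$ put
$\delta_i=t_i^m\theta_i$. Then $\delta_i^{\pm1}$ maps each of these
neighbourhoods other than $O_i^\mp$ into $O_i^\pm$. So every non-trivial reduced
word moves $b_*$ out of $O_*$, and the $\delta_i$ freely generate a discrete
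group. Take $\gamma_j=\delta_0^j\delta_{i(j)}\delta_0^{-j}$, where $i(j)\ge1$ is
the index of the component of $\alpha_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3}, part 1b)]
Let $H$ be as in Proposition \ref{prop-bll} and let $E_0\subset\R^n$ be the
fixed space of $G^0$. Let $N$ be the symmetric space of Lemma \ref{lem-model}
for the action of $G^0$ on $E_0^\perp$. The group $\Isom^0(N)$ is generated by
transvections, so it preserves the holonomy bundle. By Lemma \ref{lem-free}
there are isometries $\gamma_j$ of class $A_j|_{E_0^\perp}$ that freely generate
a discrete group $\Gamma$. Let $\gamma_j$ act on $E_0$ by $A_j$ and on $\R^2$ by
$(v,u)\mapsto(a_jv,a_j^{-1}u)$. Write $a:\Gamma\to\R^*$ for the character with
$a(\gamma_j)=a_j$.

The action on $N_1=E_0\times N$ is free and proper. Choose a closed ball
$D\subset N_1$ whose translates have mutual distances at least $\delta>0$. Let
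$\beta$ be a function supported in $D$ with non-degenerate Hessian at some
point. Let $\chi:\R\to[0,1]$ be non-zero and supported in $[1,2]$. On
$\R^2\times N_1$ put
\[
g=2dudv-2Vdu^2+g_{N_1},\qquad
V=\sum_{\gamma\in\Gamma}a(\gamma)^{-2}\,\chi\big(u/a(\gamma)\big)\,
\beta\circ\gamma .
\]
The sum is locally finite and $g$ is $\Gamma$-invariant. By the proof of
\cite[Proposition 4]{bll}, the non-degenerate Hessian makes the holonomy group
of $g$ equal to $G^0\ltimes\R^n$. As $\gamma_j$ has class $h_j$, the quotient by
$\Gamma$ has holonomy group $H$.

The metric is complete if all solutions of $\nabla_{x'}x'=-\mathrm{grad}\,V$ in
$N_1$ exist for all $u\in\R$ \cite{cfs}. Scale $\beta$ so that
$|\mathrm{grad}\,V|\le\eps/u^2$ with $4\eps<\delta$. Then a solution can only
break down as $u\to0$, and $|x'|\le2\eps/|u|$ for small $|u|$. Suppose that it
meets the support of a summand of $V$ at such a small time $u_1$. This summand
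vanishes for $|u|\le|u_1|/2$. So, until the solution meets another translate of
$D$, its speed between $u_1$ and $0$ is at most $4\eps/|u_1|$, and it travels at
most $4\eps<\delta$. Hence it meets no other translate. Thus every solution is a
geodesic of $N_1$ for $u$ near $0$, and it extends across $u=0$.
\end{proof}

\section{Full holonomy groups and parallel spinors}\label{sec-spin}

\subsection{Realisation of the groups that fix a spinor}

\begin{cor}\label{cor-spin}
The holonomy groups of special Lorentzian spin manifolds with a parallel spinor
are exactly the groups $G\ltimes\R^n$ such that
\begin{enumerate}
\item[(i)] $G\subset\SO(n)$ contains a possibly empty product of groups of
Ricci-flat type as a normal subgroup of at most countable index, and
\item[(ii)] $G$ has a lift to $\Spin(n)$ that fixes a non-zero spinor.
\end{enumerate}
Each of them is realised, with a parallel spinor, by a globally hyperbolic
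manifold foliated by complete spacelike Cauchy hypersurfaces.
\end{cor}

\begin{proof}
By \cite[Propositions 7 and 8]{bll}, a time- and space-orientable special
manifold has a spin structure with a parallel spinor if and only if its holonomy
group is $G\ltimes\R^n$ with $G$ as in (ii), and then all factors of $G^0$ are
of Ricci-flat type. Now apply \eqref{fund} and Theorem \ref{theo2}.
\end{proof}

\begin{rem}
This cannot be deduced from complete Riemannian examples. For even $m$ the list
in \cite{wang,bll} contains $G=\Sp(m)\cdot\Gamma$ with $\Gamma\subset\U(1)$ free
abelian of rank $4m+1$. A complete Riemannian manifold with this holonomy would
be Ricci-flat, and \eqref{fund} would contradict Milnor's growth estimate
\cite{milnor}.
\end{rem}

\subsection{An obstruction to geodesic completeness}
We now prove part 2) of Theorem \ref{theo3}. Suppose that $M$ is geodesically
complete with holonomy group $(\QQ^+\times G^0)\ltimes\R^n$, where $G^0$ has no
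factor of symmetric type. We shall reach a contradiction by applying Milnor's
argument to the space of null lines in a leaf.

The universal cover $\widetilde M$ carries a parallel null vector field
$\ell=\mathrm{grad}\,u$ with complete isometric flow $\phi_t$. A deck
transformation $\gamma$ satisfies $\gamma_*\ell=a(\gamma)\ell$ and
$u\circ\gamma=u/a(\gamma)+b(\gamma)$, and $a:\pi_1(M)\to\QQ^+$ is onto. Fix
$\delta$ with $a(\delta)=2$ and normalise $u$ so that $b(\delta)=0$. Then
$\delta^{-1}\gamma\delta\gamma^{-1}$ acts on $u$ as the translation by
$b(\gamma)$. Hence the stabiliser $\Gamma$ of $F=\{u=0\}$ satisfies
$a(\Gamma)=\QQ^+$.

The hypersurface $F$ is connected. Indeed, the affine bundle
$\{X\in T\widetilde M\mid du(X)=1\}$ is connected, and the geodesic flow
identifies it with the product of $\R$ and its restriction to $F$.

Moreover, $F$ is totally geodesic and complete. For $p\in F$ let $T\subset F$ be
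a small disc through $p$ transverse to $\ell$, and let $T_r$ be the ball of
radius $r$ about $p$ in $T$. The map $\Psi_p(t,y)=\phi_t(y)$ is a local
diffeomorphism $\R\times T\to F$. It pulls the connection back to the product
connection plus a term $S\otimes\del_t$, with $S$ a symmetric tensor on $T$. So
geodesics in $\R\times T$ project to geodesics of $T$ and exist as long as their
projections do. The curvature tensor of $T$ takes values in $\g$, so $T$ is
Ricci-flat \cite[Chapter 10]{besse}. We use the same notation for $F/\Gamma$.

On $F$ and on $F/\Gamma$ let $d$ be the pseudo-distance given by the infimum of
the lengths of curves or, equivalently, of broken geodesics. It vanishes along
null lines. Lifting broken geodesics through $\Psi_p$ shows that, for small $r$,
\begin{equation}\label{star}
d(p,y)<r\quad\Longrightarrow\quad\text{the null line through $y$ meets $T_r$.}
\end{equation}
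The next lemma is a variant of a dichotomy for Riemannian flows due to Molino
and to Nozawa and Royo Prieto, see \cite{nr}.

\begin{lem}\label{lem-dich}
Let $p$ be a point of $F$ or of $F/\Gamma$. There is an $\eps>0$ such that
$\Psi_p$ is injective on $\R\times T_\eps$ or $\{d(p,\cdot)\le\eps\}$ is
compact.
\end{lem}

\begin{proof}
Choose small $r,t_0>0$ such that the balls in $T_{9r}$ are convex and
$\Psi=\Psi_p$ is injective on $(-t_0,t_0)\times T_{9r}$. Suppose that the first
alternative fails for every $\eps$. Then there are $y_i,\tilde y_i\to p$ and
$t_i\ge t_0$ with $\Psi(t_i,y_i)=\Psi(0,\tilde y_i)$.

For $y\in T_r$ lift the geodesic from $y_i$ to $y$ to a geodesic starting at
$(t_i,y_i)$, apply $\Psi$, and lift the result again starting at
$(0,\tilde y_i)$. This gives smooth maps $f_i:T_r\to\R$ and
$\sigma_i:T_r\to T_{9r}$ with
\[
\Psi(f_i(y),y)=\Psi(0,\sigma_i(y)),\qquad f_i(y_i)=t_i,\qquad
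\sigma_i(y_i)=\tilde y_i .
\]
The function $f_i$ omits the interval $(0,t_0)$, so $f_i\ge t_0$. The $\sigma_i$
are local isometries with $\sigma_i(p)\to p$. A subsequence converges to an
isometry of $T_r$ that fixes $p$, and suitable positive powers of this isometry
tend to the identity. Hence the null line through any $y\in T_r$ returns
arbitrarily close to $y$ in the forward direction, and so it is contained in its
own forward limit set. The same holds in the backward direction.

Let $\eps=r/3$ and $K=\{y\in\overline{T_{2\eps}}\mid d(p,y)\le\eps\}$. By
\eqref{star} and this recurrence, the null line through $y\in K$ meets the open
disc $T_{2\eps}$ again in both directions, necessarily in $K$. By compactness of
$K$ it does so within a uniform time $t_1$. Iterating, we see that all these
lines lie in the compact set $\Psi([-t_1,t_1]\times K)$. By \eqref{star} their
union is the closed set $\{d(p,\cdot)\le\eps\}$.
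\end{proof}

\begin{lem}\label{lem-noncompact}
No set $\{d(p,\cdot)\le\eps\}$ with $\eps>0$ in $F$ is compact.
\end{lem}

\begin{proof}
The hypersurface $F$ carries a parallel volume density, with value $1$ on
$\ell$ followed by $n$ orthonormal vectors. The map $\delta$ doubles this volume
and preserves $d$. So $F$ is not compact. Also, for a compact set $D$ with
non-empty interior, the sets $\delta^mD$ have volume $2^m\mathrm{vol}(D)$ and
lie within distance $O(m)$ of $p$. Assuming that $\{d(p,\cdot)\le\eps\}$ is
compact, we show that the volume grows polynomially, which is a contradiction.

With non-negative bump functions $\eta_1,\eta_2$ supported close enough to $0$,
the convolution (compare \cite{gw})
\[
y\longmapsto\int_{T_yF/\R\ell}\eta_1(|X|)\,\eta_2\big(d(p,\exp_yX)\big)\,dX
\]
is smooth, $\phi_t$-invariant, compactly supported and not zero. A regular level
set of it is a compact $\phi_t$-invariant hypersurface $C\subset F$. Choose a
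unit vector field $Y$ along $C$, tangent to $F$ and orthogonal to $C$. It is
invariant modulo $\ell$, so $\nabla_\ell Y=\kappa\ell$ for a function $\kappa$
on $C$. The map $\Phi(y,s)=\exp_y(sY)$ satisfies
\begin{equation}\label{slide}
\Phi(\phi_ty,s)=\phi_{t+sI(t)}\Phi(y,s),\qquad
I(t)=\int_0^t\kappa(\phi_ry)\,dr .
\end{equation}

We claim that $I(t)=o(|t|)$. Otherwise there are $t_i$ with $|t_i|\to\infty$,
$I(t_i)/t_i\to\bar\kappa\ne0$ and $\phi_{t_i}y\to\tilde y$. Given $b\in\R$, the
numbers $s_i=(b-t_i)/I(t_i)$ tend to $s=-1/\bar\kappa$. So \eqref{slide} gives
$\Phi(\tilde y,s)=\phi_b\Phi(y,s)$ for every $b$, which is absurd. Consequently
$\Phi(\cdot,s)$ maps each null line of $C$ \emph{onto} a null line.

Let $\varrho=d(C,\cdot)$ and $\varrho(o)=r>0$. Lifting broken geodesics through
$\Psi_o$ shows that each small sphere $\del T_\eta$ about $o$ contains a point
with $\varrho=r-\eta$. Let $c$ be a unit speed geodesic from $o$ whose
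projection heads for this point. As in the proof of the Hopf--Rinow theorem, the
identity $\varrho(c(s))=r-s$ persists up to $s=r$, because a corner in a
transverse disc could be cut. By \eqref{star} we have $c(r)\in C$. Thus $c$ is a
shortest curve from $o$ to $C$, and it meets $C$ orthogonally. By the preceding
paragraph, $o=\Phi(y,\pm r)$ for some $y$ on the null line through $c(r)$.

Let $\mathcal J(y,s)$ be the Jacobian of $\Phi$ modulo $\ell$. It is constant
along the null lines of $C$. By the second variation formula it has no zero
before the end of a shortest geodesic. The transverse discs are Ricci-flat, so
the Riccati comparison of Heintze and Karcher \cite{hk} gives
$\mathcal J\le(1+c_1|s|)^{n-1}$ up to the first zero. By \eqref{slide} the full
Jacobian of $\Phi$ is $|1+s\kappa|\,\mathcal J$. Hence
$\mathrm{vol}\{\varrho\le r\}\le c_2(1+r)^{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3}, part 2)]
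By Lemmas \ref{lem-dich} and \ref{lem-noncompact}, small transverse discs are
charts for the space $N$ of null lines in $F$. By \eqref{star}, distinct lines
have positive distance, so $N$ is Hausdorff. Geodesics of $F$ project to
geodesics of $N$. Thus $N$ is a complete Ricci-flat manifold of dimension $n$
with distance $d$, and $\Gamma$ acts on it by isometries.

Fix $p\in F$ and apply Lemma \ref{lem-dich} to its image in $F/\Gamma$. We claim
that all $\gamma\in\Gamma$ with $d(p,\gamma p)<\eps$ lie in a finitely generated
subgroup $\Gamma_1$. In the first alternative, \eqref{star} forces $\gamma=1$.
In the second, these elements are represented by loops in a fixed compact subset
of $F/\Gamma$, and such a set lies in a compact connected submanifold with
boundary. This proves the claim.

Since $\QQ^+$ has infinite rank, there are
$\gamma_0,\dots,\gamma_n\in\Gamma$ whose images in $\QQ^+/a(\Gamma_1)$ generate
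a copy of $\Z^{n+1}$. The $r^{n+1}$ points
$\gamma_0^{m_0}\cdots\gamma_n^{m_n}p$ with $1\le m_i\le r$ have mutual distances
at least $\eps$ and lie within distance $O(r)$ of $p$. The balls of radius
$\eps/2$ about their images in $N$ are disjoint and have equal volumes. For
large $r$ this contradicts Bishop's inequality, by which a ball of radius $O(r)$
in $N$ has volume $O(r^n)$.
\end{proof}

\end{document}
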